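# Sharp stability for the fractional Hardy–Sobolev equation: all orders, all dimensions, and any number of bubbles

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all $0<s<N/2$ and $0<t<2s$, we determine up to constants how far an approximate solution of $(-\Delta)^su=|x|^{-t}u^p$, with $p$ critical, can be from the sums of bubbles. If the norm is at most $M$ and the deficit is at most $\delta$, the answer is $M\omega(M\delta)$. For small $x$, the function $\omega(x)$ is of order $x$, $x|\log x|^{1/2}$ or $x^{p/2}$, according as $N$ is less than, equal to or greater than $6s-2t$. The constants do not depend on the number of bubbles. We also prove that the nonnegative finite-energy solution is unique up to dilation and nondegenerate in this whole range.

## 1. Introduction

Throughout the paper,
$$N\ge1,\quad 0<s<\frac N2,\quad 0<t<2s,\qquad \gamma=\frac N2-s,\quad p=\frac{N+2s-2t}{N-2s},\quad 2^*=\frac{2N}{N-2s}.$$
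Thus $2<p+1<2^*$ and $(p-1)\gamma=2s-t$. Moreover, $p>2$ exactly when $N<6s-2t$. We study
$$(-\Delta)^su=|x|^{-t}u^p,\qquad u\ge0,\qquad u\in\dot H^s(\mathbb R^N).\tag{1.1}$$
Write $\|u\|=\|(-\Delta)^{s/2}u\|_{L^2}$, with inner product $\langle\cdot,\cdot\rangle$. The deficit of a real function $u\in\dot H^s$ is
$$D(u)=\big\|(-\Delta)^su-|x|^{-t}u_+^p\big\|_{\dot H^{-s}}.$$
For $u\geq0$ this is the deficit $\Gamma(u)$ of [CS2]. Unless indicated otherwise, constants depend only on $N,s,t$. This includes the constants implicit in $\lesssim$ and $\asymp$.

### Previously known results

Let $E$ be the squared norm of one bubble. Consider nonnegative $u$ with
$$(\nu-\tfrac12)E\le\|u\|^2\le(\nu+\tfrac12)E.\tag{1.2}$$

* For $0<s<1$ and $N<6s-2t$, Chakraborty and Sarkar [CS2] proved that $u$ is within $C_\nu D(u)$ of a sum of $\nu$ bubbles. They treated $\nu=1$ in [CS1], and announced the range $N\ge6s-2t$ as future work.
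* For $s=1$, Wei and Wu [WW] proved the sharp rates $D$, $D|\log D|^{1/2}$ and $D^{p/2}$ for fixed $\nu$, as part of their work on the Caffarelli–Kohn–Nirenberg inequality.
* For the unweighted problem $t=0$, the sharp rates for fixed $\nu$ are due to Ciraolo–Figalli–Maggi [CFM], Figalli–Glaudo [FG] and Deng–Sun–Wei [DSW] when $s=1$. Other orders were treated by Aryan [Ar] and Chen–Kim–Wei [CKW].

The constants in these multi-bubble estimates depend on $\nu$ in an unspecified way.

For $0<s<1$, Musina and Nazarov [MN1] proved uniqueness and nondegeneracy of the Hardy–Sobolev minimizer. Alarcón, Barrios and Quaas [ABQ] proved nondegeneracy of radial solutions and, for $N\geq 3$, uniqueness among those of Morse index one. A decomposition theorem needs the classification of *all* solutions of (1.1). That classification is stated in [CS2] for $s<1$, but I do not know a proof in the literature. For fractional $s>1$, uniqueness and nondegeneracy were left open in [MN2], even for minimizers.

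### Results

**Theorem A.** *Up to the dilations $U_\lambda=\lambda^\gamma U(\lambda\,\cdot)$, equation (1.1) has exactly one nonzero solution $U$. It is radial, and $U\asymp(1+|x|)^{-2\gamma}$. The solutions in $\dot H^s$ of $(-\Delta)^s\phi=p|x|^{-t}U^{p-1}\phi$ are the multiples of $\partial_\lambda U_\lambda|_{\lambda=1}$.*

Put $E=\|U\|^2$ and
$$\mathcal M_n=\Big\{\sum_{i=1}^nU_{\lambda_i}:\lambda_i>0\Big\},\qquad \mathcal M_0=\{0\},\qquad\mathcal M=\bigcup_{n\ge0}\mathcal M_n.$$
Set $\omega(0)=0$ and $\omega(x)=1$ for $x\ge1$. For $0<x\le1$ set
$$\omega(x)=\begin{cases}x,&N<6s-2t,\\ x(1+|\log x|)^{1/2},&N=6s-2t,\\ x^{p/2},&N>6s-2t.\end{cases}$$
The function $\omega$ is nondecreasing, and $\omega(Ax)\le A\omega(x)$ for $A\ge1$.

**Theorem B (main theorem).**

*(i) For every $u\in\dot H^s$ and every $M\ge\max(\|u\|,\sqrt E)$,*
$$\operatorname{dist}(u,\mathcal M)\le C\,M\,\omega\big(M\,D(u)\big).$$
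*Moreover, there is $\eta_0>0$ such that, if $\eta:=MD(u)\le\eta_0$, then for some $n\geq 0$ and some $\lambda_1,\dots,\lambda_n>0$,*
$$\Big\|u-\sum_{i=1}^nU_{\lambda_i}\Big\|\lesssim M\omega(\eta),\qquad \langle U_{\lambda_i},U_{\lambda_j}\rangle\lesssim\eta\ \ (i\ne j),\qquad\big|\|u\|^2-nE\big|\lesssim M^2\omega(\eta).\tag{1.3}$$
*If $n\le1$, the first bound improves to $CD(u)$.*

*(ii) The estimate is optimal in both parameters. For all $M\ge\sqrt{5E/2}$ and all $\delta>0$,*
$$\sup\big\{\operatorname{dist}(u,\mathcal M):\ u\ge0,\ \|u\|\le M,\ D(u)\le\delta\big\}\asymp M\,\omega(M\delta).$$

**Corollary C.** *Let $\nu\geq1$ and let $u$ satisfy (1.2). There are $\lambda_1,\dots,\lambda_\nu>0$ with*
$$\Big\|u-\sum_{i=1}^\nu U_{\lambda_i}\Big\|\le C_\nu\,\omega(D(u)),\qquad\langle U_{\lambda_i},U_{\lambda_j}\rangle\le C_\nu D(u)\quad(i\neq j).$$
*For $\nu=1$ the first bound can be replaced by $CD(u)$. For every $\nu\ge2$ the rate $\omega$ is optimal, even among positive functions.*

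Corollary C contains the main estimates of [CS2] and removes both restrictions $s<1$ and $N<6s-2t$. Theorem B also removes the energy hypothesis and gives the optimal dependence on the energy. For example, in the dimensions of [CS2] it gives
$$\operatorname{dist}(u,\mathcal M)\le C(N,s,t)\,(1+\|u\|^2)\,D(u)\qquad\text{for all }u,$$
and the factor $1+\|u\|^2$ cannot be improved. To my knowledge this dependence is new even for $s=1$. The new cases claimed in Theorem A are non-integer $s>1$ and, for $s<1$, uniqueness without a minimality or Morse index assumption.

The main tool is an exact Pohozaev-type identity (Lemma 2.3). It bounds each interaction directly, so errors do not accumulate along a long chain of bubbles. It also lets us construct the extremal examples.

Besides classical analysis, we use one external result.

**Liouville theorem** (Y. Y. Li [Li, Theorem 1.4]). *Let $N\ge1$, $0<\alpha<N$ and $1<p<\frac{N+\alpha}{N-\alpha}$. The equation $u=|x|^{\alpha-N}*u^p$ has no positive solution in $L^{N(p-1)/\alpha}_{\rm loc}(\mathbb R^N)$.*

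## 2. The equation on the cylinder

Let $\mathbb S=\mathbb S^{N-1}$ and $\mathcal C=\mathbb R\times\mathbb S$, with points $z=(\tau,\theta)$. We identify $u$ with
$$v(\tau,\theta)=e^{\gamma\tau}u(e^\tau\theta).$$
Let $H$ be the image of $\dot H^s$, with the same norm. Dilations become translations in $\tau$. The Riesz potential $I=(-\Delta)^{-s}$, whose kernel is $c_0|x-y|^{-2\gamma}$, becomes the operator $G$ with kernel
$$\mathcal G(z,z')=c_0\big(2\cosh(\tau-\tau')-2\theta\cdot\theta'\big)^{-\gamma}.$$
We have $\langle Gg,\phi\rangle=\int_{\mathcal C}g\phi$ and $D(u)=\|v-G(v_+^p)\|$. Equation (1.1) becomes $v=G(v^p)$. We record four facts about $G$.

**(G1)** For $\tau<\tau'$ we have $\partial_\tau\mathcal G>0$. For $\tau'-\tau\ge1$ we have $\mathcal G\asymp\partial_\tau\mathcal G\asymp e^{-\gamma(\tau'-\tau)}$. Also $\mathcal G(z,\cdot)\in L^r$ for $1\le r<2^*/2$, in particular for $r=(p+1)/2$. Hence $G$ maps bounded subsets of $L^\infty$ to uniformly equicontinuous sets.

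**(G2)** On functions of $\tau$ alone, $G$ is convolution with $K=\int_{\mathbb S}\mathcal G\,d\theta'$. The function $K$ is even and positive, $K'<0$ on $(0,\infty)$, and for some $\kappa>0$,
$$K(\tau)=\kappa e^{-\gamma|\tau|}\big(1+O(e^{-|\tau|})\big)\qquad(|\tau|\ge1).$$
The classical formula for the Riesz potential of a power of $|x|$ reads, for $|\operatorname{Re}\zeta|<\gamma$,
$$\mathsf k(\zeta):=\int_{\mathbb R}e^{-\zeta\tau}K\,d\tau=2^{-2s}\frac{\Gamma(\frac{\gamma+\zeta}2)\,\Gamma(\frac{\gamma-\zeta}2)}{\Gamma(\frac{\gamma+\zeta}2+s)\,\Gamma(\frac{\gamma-\zeta}2+s)}.\tag{2.1}$$
In particular $\widehat K(\xi)=\mathsf k(i\xi)\asymp(1+|\xi|)^{-2s}$. Therefore $\|\phi\|\asymp\|\phi\|_{H^s(\mathbb R)}$ when $\phi=\phi(\tau)$.

**(G3)** Let $\mathcal C_k=[k,k+1]\times\mathbb S$. Let $\|f\|_{r,a}$ be the $\ell^r(\mathbb Z)$ norm of the sequence $\|f\|_{L^a(\mathcal C_k)}$. If $\frac1a-\frac1b<\frac{2s}N$, Young's inequality bounds $G:L^a(\mathcal C_k)\to L^b(\mathcal C_j)$ by $Ce^{-\gamma|j-k|}$. Hence
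$$\|Gg\|_{r,b}\lesssim\|g\|_{r,a}.\tag{2.2}$$
Since $\frac{p-1}{p+1}<\frac{2s}N$ and $\|Gg\|^2=\int gGg$, this estimate and duality give
$$\|Gg\|\lesssim\|g\|_{2,(p+1)/p}\lesssim\|g\|_2,\qquad\|v\|_2\lesssim\|v\|_{2,p+1}\lesssim\|v\|.\tag{2.3}$$

**(G4)** Put $W^\alpha=H^\alpha(\mathbb R;L^2(\mathbb S))$. There is $\epsilon>0$ such that $G:W^\alpha\to W^{\alpha+\epsilon}$ is bounded. Indeed, $\mathcal G$ is symmetric decreasing in $\tau-\tau'$, so Schur's test gives
$$\|Gf(\cdot+y)-Gf\|_2\le2\|f\|_2\int_{|\tau|<|y|/2}K\lesssim|y|^\epsilon\|f\|_2.$$
Taking $y=\pi/\xi$ shows that the operator-valued Fourier multiplier of $G$ has norm $O(|\xi|^{-\epsilon})$.

**Lemma 2.1 (smoothing).** *Let $v_0\in H$ satisfy $\|(v_0)_+\|_{\infty,p+1}\le A$ and have deficit $D\le1$. Then there is $g\ge0$ in $L^\infty\cap W^1$ such that $v=Gg$ and $h=g-v^p$ satisfy*
$$\|v\|_\infty+\|g\|_\infty\le C_A,\qquad\|v-v_0\|+\|h\|_2+\|h\|_\infty\le C_AD,\qquad\|v\|_{W^1}\le C_A(\|v_0\|+D).$$

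*Proof.* Let $v_{k+1}=G((v_k)_+^p)$. Fix $0<\epsilon'<\frac{2s}N-\frac{p-1}{p+1}$. Define $r_0=p+1$ and $1/r_{k+1}=\max(0,1/r_k-\epsilon')$. Then $p/r_k-1/r_{k+1}<2s/N$. By (2.2) and induction, $\|(v_k)_+\|_{\infty,r_k}\le C_{A,k}$.

Put $d_k=v_k-v_{k+1}$. We have $\|d_0\|_{2,r_0}\lesssim\|d_0\|=D$. Hölder's inequality, (2.2) and (2.3) give
$$\|d_{k+1}\|+\|d_{k+1}\|_{2,r_{k+1}}\lesssim\|(v_k)_+^p-v_{k+1}^p\|_{2,r_k/p}\le C_{A,k}\|d_k\|_{2,r_k}.$$
After a fixed number of steps, $r_k=\infty$, and $\|v_k\|_2\le C_A(\|v_0\|+D)$.

For $0\le\alpha\le1$ we have $\|f_+^p\|_{W^\alpha}\lesssim\|f\|_\infty^{p-1}\|f\|_{W^\alpha}$. By (G4), a fixed number of further steps gives $\|v_k\|_{W^1}\le C_A(\|v_0\|+D)$. Take $g=v_k^p$ and $v=v_{k+1}$. Then $|h|\le C_A|d_k|$, and all the bounds follow. ∎

The function $v$ in this lemma is uniformly continuous and lies in $L^2$. It therefore tends to $0$ uniformly as $|\tau|\to\infty$. Taking $D=0$, we see that every solution of (1.1) is bounded on $\mathcal C$ and tends to zero at both ends.

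Fix $\beta\in(\frac{2\gamma}{p+1},\gamma)$, and note that $p\beta>\gamma$. Put $\Lambda=\int Ke^{\beta|\tau|}d\tau$, and define $\delta_0>0$ by $\Lambda\delta_0^{p-1}=\frac12$.

**Lemma 2.2 (decay).** *Suppose $v=G(v^p+h)$ with $0\le v\le A$ and $|h|\le A$. Let $\Omega\subset\mathbb R$ be closed and nonempty. If $v\le\delta_0$ and $|h|\le\varepsilon$ for $\tau\notin\Omega$, then*
$$v\le C_A\big(e^{-\beta\operatorname{dist}(\tau,\Omega)}+\varepsilon\big).$$

*Proof.* Let $\bar v=\max_\theta v$ and $w=e^{-\beta\operatorname{dist}(\cdot,\Omega)}+\varepsilon$. Then $K*w\le\Lambda w$ and $\bar v\le K*(\delta_0^{p-1}\bar v+C_Aw)$. Iterating $j$ times gives $\bar v\le2^{-j}A+2C_A\Lambda w$. Let $j\to\infty$. ∎

**Lemma 2.3 (force identity).** *Let $0\le g\in L^\infty\cap W^1$, $v=Gg$ and $h=g-v^p$. Define*
$$F(a)=\iint_{\tau<a<\tau'}g(z)\,\partial_\tau\mathcal G(z,z')\,g(z')\,dz\,dz'.$$
*Then, for every $a\in\mathbb R$,*
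$$F(a)-\frac1{p+1}\int_{\mathbb S}v(a,\theta)^{p+1}d\theta=\int_{\{\tau<a\}}h\,\partial_\tau v.\tag{2.4}$$
*Moreover $\int_{\mathcal C}h\,\partial_\tau v=0$.*

*Proof.* The integrand of $F$ is nonnegative, and
$$\iint_{\tau<a<\tau'}\partial_\tau\mathcal G=|\mathbb S|\int_0^\infty K<\infty.\tag{2.5}$$
Let $G_\varepsilon$ have kernel $\mathcal G_\varepsilon=c_0(2\cosh(\tau-\tau')-2\theta\cdot\theta'+\varepsilon)^{-\gamma}$. The kernel $\partial_\tau\mathcal G_\varepsilon$ is integrable and antisymmetric, so
$$\int_{\{\tau<a\}}g\,\partial_\tau G_\varepsilon g=\iint_{\tau<a<\tau'}g(z)\,\partial_\tau\mathcal G_\varepsilon(z,z')\,g(z').$$
As $\varepsilon\downarrow0$, we have $\partial_\tau G_\varepsilon g=G_\varepsilon\partial_\tau g\to\partial_\tau v$ in $L^2$. The right side increases to $F(a)$. Thus $F(a)=\int_{\{\tau<a\}}(v^p+h)\partial_\tau v$, which is (2.4). The same computation on all of $\mathcal C$ gives the last assertion. ∎

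## 3. Proof of Theorem A

### 3.1 Symmetry

Call a positive even $C^1$ solution $V$ of $V=K*V^p$ a *profile* if
$$V'<0\text{ on }(0,\infty),\qquad|V'|\le\gamma V,\qquad\lim_{|\tau|\to\infty}e^{\gamma|\tau|}V(\tau)\in(0,\infty).\tag{3.1}$$
The next lemma does not assume finite energy, which matters in Section 5. Its proof uses moving spheres and planes in integral form [CLO, Li, LZ].

**Lemma 3.1.** *Let $v\ge0$ be a nonzero bounded solution of $v=G(v^p)$, with $v\le\delta_0$ for $\tau\le0$. Then $v$ is a translate of a profile.*

*Proof.* Lemma 2.2 gives $v\le Ce^{\beta\tau}$. Since $p\beta>\gamma$, the equation improves this to $v\le Ce^{\gamma\tau}$. So the corresponding function $u$ on $\mathbb R^N$ is bounded, and $u=I(|y|^{-t}u^p)$.

We use two families of reflections.

* Spheres: $\Sigma_\lambda=B_\lambda$ with $\lambda>0$, and $u^\lambda$ corresponds to $v(2\log\lambda-\tau,\theta)$. Put $\alpha_\lambda(y)=|y|^{-t}$.
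* Planes: $\Sigma_\lambda=\{y_1<\lambda\}$ with $\lambda<0$, and $u^\lambda(y)=u(y^\lambda)$, where $y^\lambda$ is the reflected point. Put $\alpha_\lambda(y)=|y^\lambda|^{-t}$, which exceeds $|y|^{-t}$ on $\Sigma_\lambda$.

In both cases, on $\Sigma_\lambda$,
$$u^\lambda-u=\int_{\Sigma_\lambda}k_\lambda(\cdot,y)\big[\alpha_\lambda(u^\lambda)^p-|y|^{-t}u^p\big]dy,\qquad0<k_\lambda(x,y)\le c_0|x-y|^{-2\gamma},\tag{3.2}$$
where $k_\lambda$ is the Riesz kernel minus its reflection. Let $A_\lambda=\Sigma_\lambda\cap\{u>u^\lambda\}$. The Hardy–Littlewood–Sobolev inequality gives
$$\|u-u^\lambda\|_{L^{2^*}(A_\lambda)}\le C\big\||y|^{-t}u^{p-1}\big\|_{L^{N/2s}(A_\lambda)}\|u-u^\lambda\|_{L^{2^*}(A_\lambda)}.\tag{3.3}$$

Consider spheres first. Since $t<2s$, the function $|y|^{-t}u^{p-1}$ is in $L^{N/2s}_{\rm loc}$. So (3.3) gives $u\le u^\lambda$ on $\Sigma_\lambda$ for small $\lambda$. Suppose this inequality holds at $\lambda_*$ and $u\not\equiv u^{\lambda_*}$. Then it is strict by (3.2). Hence $1_{A_\lambda}\to0$ a.e. as $\lambda\to\lambda_*$, and by (3.3) the inequality persists near $\lambda_*$.

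There are thus two possibilities. Either $v$ is symmetric about some $\tau=a$ and nondecreasing for $\tau<a$, or $v$ is nondecreasing in $\tau$ on all of $\mathcal C$.

In the second case let $v_\infty(\theta)>0$ be its limit at $+\infty$. For $y>0$, symmetry of $G$ and Tonelli's theorem give an equality of finite integrals:
$$\int_{\mathcal C}v\,\big(v^p(\cdot+y)-v^p\big)=\int_{\mathcal C}v^p\,\big(v(\cdot+y)-v\big).$$
Divide by $y$ and let $y\to0$. The two sides converge to the Stieltjes integrals $\int_{\mathbb S}\int v\,d(v^p)$ and $\int_{\mathbb S}\int v^p\,dv$. Therefore $\frac p{p+1}\int_{\mathbb S}v_\infty^{p+1}=\frac1{p+1}\int_{\mathbb S}v_\infty^{p+1}$, which is impossible.

After a translation, $v$ is therefore even in $\tau$, and $v\le Ce^{-\gamma|\tau|}$. Now $u\in L^{2^*}(\mathbb R^N)$ and $|y|^{-t}u^{p-1}\in L^{N/2s}(\mathbb R^N)$. The same argument applies to planes, starting from $\lambda=-\infty$. The case $u\equiv u^\lambda$ is excluded by (3.2), because $\alpha_\lambda>|y|^{-t}$. So $u\le u^\lambda$ for all $\lambda<0$ and in all directions. Thus $u$ is radial and nonincreasing.

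Write $v=V(\tau)$. Then $e^{-\gamma\tau}V$ is nonincreasing, and by evenness $e^{\gamma\tau}V$ is nondecreasing. This gives the last two properties in (3.1). Finally, $V'=pK*(V^{p-1}V')$ is continuous. It is negative on $(0,\infty)$ because $K(\tau-y)-K(\tau+y)>0$ for $\tau,y>0$. ∎

### 3.2 The radial spectrum

Let $Q$ be positive, even, continuous and exponentially decaying. The operator $T_Qw=K*(Qw)$ is compact, self-adjoint and positive definite on $L^2(Q\,d\tau)$. Let $\mu_1^e\ge\mu_2^e\ge\cdots$ and $\mu_1^o\ge\mu_2^o\ge\cdots$ be its eigenvalues on even and on odd functions.

Let $V$ be a profile and $Q=V^{p-1}$. Then $T_QV=V$ and $T_QV'=V'/p$. The Perron–Frobenius theorem, applied to the positive kernels $K(\tau-y)\pm K(\tau+y)$ on $(0,\infty)$, gives
$$\mu_1^e=1>\mu_2^e,\qquad\mu_1^o=1/p>\mu_2^o.\tag{3.4}$$

**Lemma 3.2.** *For every profile $V$, the operator $T_{V^{p-1}}$ has $\mu_2^e<1/p$.*

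For $s\ge1$ we use total positivity of order two. This tool was used for solitary waves by Albert [Al], and recently for other conformally invariant problems in [Lu, LLWY]. For $s<1$ we use a Fourier version of the monotonicity argument of Frank, Lenzmann and Silvestre [FLS], together with their idea of deforming the potential.

*Proof for $s\ge1$.* Let $B(\tau)=e^{-\gamma\tau}(1-e^{-2\tau})^{s-1}1_{\tau>0}$. By (2.1) and Euler's beta integral, $K$ is a positive multiple of $B*B(-\,\cdot)$. The function $B$ is log-concave and of bounded variation. Hence $K$ is Lipschitz and, by Prékopa's theorem, log-concave.

The operator $T_{V^{p-1}}$ is unitarily equivalent to $Tf=V^{-1}K*(V^pf)$ on $L^2(V^{p+1}d\tau)$, and $T1=1$. Differentiation gives
$$V(x)^2(Tf)'(x)=\iint_{y>z}\big[K'(x-y)K(x-z)-K(x-y)K'(x-z)\big]\big(f(y)-f(z)\big)V(y)^pV(z)^p\,dy\,dz.$$
The bracket is nonnegative by log-concavity. It is positive when $z<x<y$. So $(Tf)'>0$ everywhere whenever $f$ is nondecreasing and nonconstant.

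Let $\mu=\max(\mu_2^e,\mu_1^o)$ be the top eigenvalue of $T$ on mean-zero functions, and let $\mathcal E$ be its finite-dimensional eigenspace. On mean-zero functions, the projection onto $\mathcal E$ is $\lim_j(T/\mu)^j$. It therefore preserves monotonicity. Differences of nondecreasing functions are dense, so $\mathcal E$ is spanned by nondecreasing functions. Fix a nonzero one, $f_0$.

Suppose $f\in\mathcal E$ is not monotone. Write $f=f_1-f_2$ with $f_1'=(f')_+$ and $f_2'=(f')_-$. Both functions are nonconstant. Both lie in $L^2(V^{p+1}d\tau)$, because $f$ is a difference of nondecreasing functions in that space. For $\tilde f=f_1+f_2$ we obtain
$$\mu\tilde f'=\mu|f'|=|(Tf_1)'-(Tf_2)'|<(T\tilde f)'.$$
Thus $(T-\mu)\tilde f$ is strictly increasing. By Chebyshev's integral inequality, its inner product with $f_0$ is positive. This contradicts $(T-\mu)f_0=0$.

So every element of $\mathcal E$ is monotone, and no nonzero element is even. Hence $\mu_2^e<\mu_1^o$.

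*Proof for $s<1$.* We first prove the following claim.

**Claim.** *If $Q$ is as above, $Q\in C^1$ and $|Q'|<2sQ$, then every eigenvalue of $T_Q$ is simple.*

Absorb the eigenvalue into $Q$, and let $w=K*(Qw)$. Then $w\in L^2$. Choose $d>0$ with $Q\le Ce^{-d|\tau|}$. We have
$$e^{-b\tau}w\in L^2\quad\Longrightarrow\quad e^{-b'\tau}Qw\in L^1\cap L^2\ \text{ whenever }|b'-b|<d.\tag{3.5}$$
Iterating (3.5) and Young's inequality gives $e^{-b\tau}w\in L^2$ for all $|b|<\gamma$. So $\int e^{-\gamma\tau}Qw$ converges.

If the eigenvalue is not simple, we can choose a real $w\neq0$ for which this integral vanishes. Then $w=\widetilde K*(Qw)$ with $\widetilde K=K-\kappa e^{\gamma\tau}$. By (G2), $e^{-b\tau}\widetilde K\in L^1$ for $\gamma<b<\gamma+1$. We can therefore continue the iteration up to $b=\gamma+s=N/2$. It gives $Y:=e^{-N\tau/2}w\in L^2$.

For $\gamma<\operatorname{Re}\zeta<\gamma+1$, the integral $\int e^{-\zeta\tau}\widetilde K$ equals the meromorphic continuation of $\mathsf k(\zeta)$. Indeed, $K-\kappa e^{\gamma\tau}1_{\tau<0}$ has transform $\mathsf k(\zeta)-\kappa/(\gamma-\zeta)$ by analytic continuation, while $-\kappa e^{\gamma\tau}1_{\tau>0}$ has transform $\kappa/(\gamma-\zeta)$. Thus, with $z=s+i\xi$,
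$$\widehat Y(\xi)=\mathsf k(\gamma+z)\,\widehat{QY}(\xi).$$
This multiplier is $O((1+|\xi|)^{-2s})$, and $Q$ is bounded and Lipschitz. By iteration $Y\in H^1(\mathbb R)$. Integration by parts and Plancherel's theorem now give
$$0<\frac12\int(2sQ-Q')Y^2=\int QY(sY+Y')=\frac1{2\pi}\int\operatorname{Re}\frac{\bar z}{\mathsf k(\gamma+z)}\,|\widehat Y|^2d\xi.\tag{3.6}$$

By (2.1) and the reflection formula,
$$\frac{\bar z}{\mathsf k(\gamma+z)}=-\frac{2^{2s+1}}\pi\,\big|\Gamma(1+\tfrac z2)\big|^2\,\sin\big(\tfrac{\pi z}2\big)\,J_N,\qquad J_N=\frac{\Gamma(\frac{N+s+i\xi}2)}{\Gamma(\frac{N-s+i\xi}2)}.$$
By conjugation it suffices to consider $\xi\ge0$. The series for $\Gamma'/\Gamma$ gives
$$\arg J_N=\int_{(N-s)/2}^{(N+s)/2}\sum_{j\ge0}\frac{\xi/2}{(x+j)^2+\xi^2/4}\,dx\in[0,\arg J_1].$$
The reflection formula shows that $J_1$ is a positive multiple of $1/\cos(\pi z/2)$. Hence
$$\arg J_1=\arctan\big(\tan\tfrac{\pi s}2\tanh\tfrac{\pi\xi}2\big)<\tfrac{\pi s}2.$$
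Also
$$0\le\arg\sin\tfrac{\pi z}2=\arctan\big(\cot\tfrac{\pi s}2\tanh\tfrac{\pi\xi}2\big)<\tfrac{\pi(1-s)}2.$$
So $\sin(\pi z/2)J_N$ has positive real part. The right side of (3.6) is then negative. This contradiction proves the Claim.

Now let $Q_\vartheta=(1-\vartheta)V^{p-1}+\vartheta(\cosh\tau)^{-2s}$ for $0\le\vartheta\le1$. The Claim applies to each $Q_\vartheta$, by (3.1) and $(p-1)\gamma<2s$. By min–max, $\mu_1^o-\mu_2^e$ is continuous in $\vartheta$. By the Claim it never vanishes. It remains to find its sign at $\vartheta=1$.

Use the map $(\tau,\theta)\mapsto X=(\theta/\cosh\tau,\tanh\tau)\in\mathbb S^N$ and the substitution $w=(\cosh\tau)^{-\gamma}f(X)$. They turn $T_{Q_1}$ into the operator with kernel $c_0|X-X'|^{-2\gamma}$ acting on zonal functions. By the Funk–Hecke formula, its eigenvalue on the zonal harmonic of degree $j$ is $\Gamma(j+\gamma)/\Gamma(j+\gamma+2s)$. This is strictly decreasing in $j$, and the harmonic has parity $(-1)^j$ in $\tau$. Thus $\mu_1^o>\mu_2^e$ at $\vartheta=1$, and hence at $\vartheta=0$. ∎

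### 3.3 Existence and uniqueness

Let $\mathcal X$ be the set of nonnegative, symmetric nonincreasing functions of norm one in $L^{p+1}(\mathbb R)$. It is closed and path connected. Consider the continuous map
$$S:\mathcal X\to\mathcal X,\qquad Sf=\frac{K*f_+^p}{\|K*f_+^p\|_{p+1}}.$$
A fixed point is a multiple of a solution in $H$. By Lemmas 2.1 and 3.1, the fixed points of $S$ are exactly the normalized profiles. Distinct profiles are not proportional.

*Every fixed point is attracting.* On even functions, $S$ is $C^1$ near $V/\|V\|_{p+1}$. Its derivative there is $p\,\Pi\,T_{V^{p-1}}$, where $\Pi w=w-V\int V^pw/\int V^{p+1}$. This operator is compact on $L^{p+1}$, and $L^{p+1}\subset L^2(V^{p-1}d\tau)$. Its nonzero eigenvalues are therefore among the numbers $p\mu_j^e$ with $j\ge2$. By Lemma 3.2 its spectral radius is less than one.

*Every orbit converges to a fixed point.* Let $\mathcal J(f)=\int f^p\,K*f^p$. Put $a=f^p$ and $b=(Sf)^p$. Hölder's inequality gives
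$$\int b\,K*a=\|K*a\|_{p+1}\ge\int a\,K*a=\mathcal J(f).\tag{3.7}$$
It follows that $\mathcal J(Sf)-\mathcal J(f)\ge\int(b-a)\,K*(b-a)$. Since $\widehat K>0$, this is positive unless $Sf=f$.

The set $\{K*f^p:f\in\mathcal X\}$ is precompact in $L^{p+1}$. Indeed, its elements are symmetric nonincreasing and bounded in $L^{(p+1)/p}$, so they are bounded by $C|\tau|^{-p/(p+1)}$. Also, translations act equicontinuously on the set, because $K\in L^{(p+1)/2}$.

By (3.7), the normalizing factors stay bounded below along an orbit. So every orbit is precompact. Any limit point $f_*$ satisfies $\mathcal J(Sf_*)=\mathcal J(f_*)$ and is therefore fixed. Since $f_*$ is attracting, the orbit converges to it.

The basins of the fixed points are open, disjoint, and cover the connected set $\mathcal X$. Hence **there is exactly one profile**. From now on $V$ denotes this profile, and $U$ denotes the corresponding function on $\mathbb R^N$. By Lemmas 2.1 and 3.1, every nonzero solution of (1.1) is a dilate of $U$.

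### 3.4 Nondegeneracy

Let $\phi\in H$ satisfy $\phi=pG(V^{p-1}\phi)$. If $\phi$ depends only on $\tau$, then (3.4) and Lemma 3.2 give $\phi\in\mathbb RV'$. It therefore suffices to show that a solution vanishes if it is odd under a reflection of $\mathbb S$. We may take the reflection $\theta_1\mapsto-\theta_1$.

On $\{\theta_1<0\}$, the operator $G$ acts on odd functions through an operator $G^o$ with positive symmetric kernel. Apply (3.2) for planes to $U$; its integrand is nonnegative. Divide by $2|\lambda|$ and let $\lambda\uparrow0$. Fatou's lemma gives, on $\{x_1<0\}$,
$$\partial_1U\ge\int_{\{y_1<0\}}k_0(\cdot,y)\,\partial_1(|y|^{-t}U^p)\,dy>\int_{\{y_1<0\}}k_0(\cdot,y)\,p|y|^{-t}U^{p-1}\partial_1U\,dy.$$
On the cylinder this says $\psi>pG^o(V^{p-1}\psi)$, where $\psi=e^{-\tau}(\gamma V-V')|\theta_1|$.

The same inequality holds for $\psi(-\tau,\theta)$. It therefore holds for the minimum $\Psi$ of these two functions, and $0\le\Psi\le2\gamma V$. We also have $|\phi|\le pG^o(V^{p-1}|\phi|)$. If $\phi\ne0$, integration over $\{\theta_1<0\}$ gives
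$$\int V^{p-1}\Psi|\phi|\le\int V^{p-1}|\phi|\;pG^o(V^{p-1}\Psi)<\int V^{p-1}|\phi|\Psi<\infty.$$
This contradiction completes the proof of Theorem A. ∎

## 4. Estimates for sums of many bubbles

All constants from now on are independent of $n$. For $a_1<\dots<a_n$, set
$$V_i=V(\cdot-a_i),\quad\sigma=\sum_iV_i,\quad L_i=a_{i+1}-a_i,\quad m_i=\frac{a_i+a_{i+1}}2,\quad q_i=e^{-\gamma L_i},\quad\bar q=\max_iq_i.$$
We use the conventions $q_0=q_n=0$ and $L_0=L_n=\infty$, and assume that $\bar q$ is small. By (3.1), $\sigma\lesssim1$ and $\langle V_i,V_j\rangle=\int_{\mathcal C} V_i^pV_j\lesssim e^{-\gamma|a_i-a_j|}$. Hence
$$\|\sigma\|^2=nE+O(n\bar q).\tag{4.1}$$

Let $R=\sigma^p-\sum_iV_i^p\ge0$. For $x=\tau-a_i\in[0,L_i/2]$, summing geometric series gives
$$R\lesssim V_i^{p-1}\sum_{j\ne i}V_j\lesssim q_ie^{(2-p)\gamma x}+q_{i-1}e^{-p\gamma x}.$$
The symmetric bound holds to the left of $a_i$. The three regimes of $\omega$ come from the elementary computation
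$$q_i^2\int_0^{L_i/2}e^{2(2-p)\gamma x}dx\asymp\omega(q_i)^2\qquad(1\le i<n).\tag{4.2}$$
Consequently,
$$\|R\|_2\lesssim\sqrt n\,\omega(\bar q),\qquad\|R\|_\infty\lesssim\omega(\bar q).\tag{4.3}$$

Put $\mathcal N(\rho)=(\sigma+\rho)_+^p-\sigma^p-p\sigma^{p-1}\rho$. Then $\mathcal N(0)=0$, and for $|\rho_1|,|\rho_2|\le\varepsilon\le1$,
$$|\mathcal N(\rho_1)-\mathcal N(\rho_2)|\lesssim\varepsilon^{\min(1,p-1)}|\rho_1-\rho_2|.\tag{4.4}$$

Fix an odd $Z\in C_c^\infty(-1,1)$ with $\int ZV'\neq0$, and let $Z_i=Z(\cdot-a_i)$. For $c\in\mathbb R^n$ define
$$\mathcal L(\rho,c)=\Big(\rho-G\big(p\sigma^{p-1}\rho+\textstyle\sum_ic_iZ_i\big),\ \big(\int_{\mathcal C}\rho Z_i\big)_{i=1}^n\Big).$$

**Lemma 4.1.** *Let $r\in\{2,\infty\}$, and give $\mathbb R^n$ the $\ell^r$ norm. If $\bar q$ is small enough, then $\mathcal L$ is invertible on $L^r(\mathcal C)\times\mathbb R^n$ and $\|\mathcal L^{-1}\|\lesssim1$.*

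*Proof.* The operator is a compact perturbation of the identity, so an a priori bound suffices. For $n=1$ it suffices to prove injectivity.

Let $n=1$, $a_1=0$ and $\mathcal L(\rho,c)=0$. Multiply the first component by $pV^{p-1}V'$ and integrate. Since $pG(V^{p-1}V')=V'$, we get $c\int ZV'=0$, so $c=0$. Then $\rho=pG(V^{p-1}\rho)\in H$, and Theorem A gives $\rho\in\mathbb RV'$. The second component gives $\rho=0$.

For $n\ge2$ let $L=\min_iL_i$. Choose a piecewise linear partition of unity $\chi_1,\dots,\chi_n$ on $\mathbb R$, in which the transition from $\chi_i$ to $\chi_{i+1}$ occurs on $[m_i-L/6,m_i+L/6]$. Write $\mathcal L(\rho,c)=(\phi,d)$ and $k=p\sigma^{p-1}\rho+\sum c_iZ_i$. Then $\int\chi_i\rho Z_i=d_i$, and
$$\chi_i\rho-G(pV_i^{p-1}\chi_i\rho+c_iZ_i)=\chi_i\phi+[\chi_i,G]k+pG\big((\sigma^{p-1}-V_i^{p-1})\chi_i\rho\big).$$
On $\operatorname{supp}\chi_i$, the difference $\sigma^{p-1}-V_i^{p-1}$ tends to zero uniformly as $L\to\infty$. Since $\sum_i|\chi_i'|\le6/L$,
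$$\sum_i\big|[\chi_i,G]k\big|(z)\le\frac6L\int|\tau-\tau'|\,\mathcal G(z,z')\,|k(z')|\,dz'.$$
The $L^r$ norm of the right side is at most $CL^{-1}\|k\|_r$.

Apply the case $n=1$ to each pair $(\chi_i\rho,c_i)$, and take the $\ell^r$ norm in $i$. At most two of the $\chi_i$ are nonzero at any point, so
$$\|\rho\|_r+\|c\|_{\ell^r}\lesssim\|\phi\|_r+\|d\|_{\ell^r}+o(1)\big(\|\rho\|_r+\|c\|_{\ell^r}\big).$$
Here $o(1)\to0$ as $L\to\infty$, uniformly in $n$. Absorbing this term proves the lemma. ∎

The two inverses agree on data in $L^2\cap L^\infty$, because $\sigma^{p-1}\rho\in L^2$ whenever $\rho\in L^\infty$.

## 5. The upper bound

### 5.1 A local bound independent of the energy

**Lemma 5.1.** *If $D(u)\le1$ and $v_0$ corresponds to $u$, then $\|(v_0)_+\|_{\infty,p+1}\lesssim1$.*

*Proof.* We use a blow-up argument of Gidas–Spruck type. By Sobolev's inequality, $u=I(|x|^{-t}u_+^p)+e$ with $\|e\|_{2^*}\lesssim1$. The first term is nonnegative, so $u_+$ satisfies the same relation with an error no larger than $|e|$. We use only this relation and the finiteness of $\int|x|^{-t}u_+^{p+1}$. We may thus assume $u\ge0$.

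Let $\alpha=2s/(p-1)$, so that $\alpha>\gamma$ and $\alpha(p+1)>N$. For $0<\lambda\le\frac14$ put
$$\Phi(\lambda)=\lambda^{\alpha(p+1)-N}\sup_{x\ne0}\int_{B(x,\lambda|x|)}|y|^{-t}u^{p+1}dy.$$
Then $\Phi(\lambda)\to0$ as $\lambda\to0$. A covering argument gives $\Phi(\lambda)\le C\Phi(\lambda/2)$. It suffices to bound $\Phi(1/4)$.

Suppose $\Phi_j(1/4)\to\infty$ along a sequence $u_j$. Let $\lambda_j$ be the smallest dyadic number with $\Phi_j(\lambda_j)\ge1$. Then $\Phi_j(\lambda_j)\le C$ and $\lambda_j\to0$. After a dilation and a rotation, the supremum is attained up to a factor $2$ at a fixed unit vector $x_0$.

Set $w_j(y)=\lambda_j^\alpha u_j(x_0+\lambda_jy)$. This sequence is bounded in $L^{p+1}_{\rm loc}$, and $\|w_j\|_{L^{p+1}(B_1)}\gtrsim1$. It satisfies
$$w_j=If_j+e_j,\qquad f_j=|x_0+\lambda_jy|^{-t}w_j^p,\qquad\|e_j\|_{2^*}\lesssim\lambda_j^{\alpha-\gamma}\to0.$$
Integrating over $B_1$ gives $\int(1+|y|)^{-2\gamma}f_j\lesssim1$.

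Fix $r\ge2$. On $B_{r/2}$, the function $I(f_j1_{B_r^c})$ is bounded by $C$, and its gradient is bounded by $C/r$. The functions $I(f_j1_{B_r})$ are precompact in $L^{p+1}(B_r)$, since $|x|^{-2\gamma}\in L^{(p+1)/2}_{\rm loc}$. So a subsequence of $w_j$ converges in $L^{p+1}_{\rm loc}$ to some $w\neq0$.

Letting $r\to\infty$ gives $w=I(w^p)+c$ with a constant $c\ge0$. If $c>0$, then $I(w^p)\equiv\infty$; hence $c=0$. Since $p+1>N(p-1)/(2s)$, this contradicts the Liouville theorem. ∎

### 5.2 Proof of Theorem B(i)

Let $D=D(u)$ and $\eta=MD$, so that $D\lesssim\eta$. If $\eta>\eta_0$, then $\operatorname{dist}(u,\mathcal M)\le\|u\|\le M\lesssim M\omega(\eta)$. It remains to prove (1.3) for small $\eta$.

By Lemmas 5.1 and 2.1, at the cost of an error $CD$ in $H$, we may replace $u$ by $v=Gg$, where $g=v^p+h\ge0$, $g\in W^1$, and
$$\|v\|_\infty+\|g\|_\infty\lesssim1,\qquad\|h\|_2+\|h\|_\infty\lesssim D,\qquad\|v\|_{W^1}\lesssim M.\tag{5.1}$$
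The set $\Omega=\{\tau:\max_\theta v(\tau,\theta)\ge\delta_0\}$ is compact. If it is empty, then $\|v\|_2\le\frac12\|v\|_2+CD$. By (2.3), $\|v\|\lesssim D$, and (1.3) holds with $n=0$. Assume now that $\Omega\neq\emptyset$.

**Step 1: every long gap is very long.** We show that there is a constant $L_*$ such that every bounded component $(a,b)$ of $\mathbb R\setminus\Omega$ with length $L\ge L_*$ satisfies
$$e^{-\gamma L}\lesssim\eta.\tag{5.2}$$

For some $\theta$ we have $Gg(a,\theta)\ge\delta_0$. Since $g\lesssim1$, there is a constant $\ell$ such that the region $|\tau'-a|>\ell$ contributes at most $\delta_0/2$ to this value. Hölder's inequality and (G1) then give $\int_{|\tau-a|\le\ell}g\gtrsim1$. The same holds at $b$.

Let $m=(a+b)/2$ and suppose $L\ge2\ell+1$. The integrand of $F$ is nonnegative, so (G1) gives $F(m)\gtrsim e^{-\gamma L}$. Lemma 2.2 gives $v(m,\cdot)\lesssim e^{-\beta L/2}+D$. The force identity (2.4) and (5.1) therefore yield
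$$e^{-\gamma L}\lesssim e^{-(p+1)\beta L/2}+D^{p+1}+\|h\|_2\|\partial_\tau v\|_2\lesssim e^{-(p+1)\beta L/2}+\eta.$$
Since $(p+1)\beta/2>\gamma$, the first term on the right can be absorbed for large $L$. This proves (5.2).

**Step 2: between consecutive long gaps there is exactly one bubble.** Call a component of $\mathbb R\setminus\Omega$ *long* if its length is at least $L_*$. Let $b_1<\dots<b_n$ be the finite right endpoints of the long components. Thus $b_1=\min\Omega$.

The equation gives $V(0)^{p-1}\int K\ge1$, so $V(0)>\delta_0$. Let $\tau_0>0$ be defined by $V(\tau_0)=\delta_0$. We claim that, as $\eta\to0$,
$$v(\cdot+b_i)\to V(\cdot-\tau_0)\quad\text{locally uniformly, and uniformly in }u\text{ and }i.\tag{5.3}$$

Take any sequence of functions and indices with $\eta\to0$. By (G1) and (5.1), a subsequence of the translates converges locally uniformly to a bounded solution $w=G(w^p)$. We have $\max_\theta w(0,\theta)=\delta_0$. By (5.2), $w\le\delta_0$ for $\tau\le0$. Lemma 3.1 and uniqueness of the profile force $w=V(\cdot-\tau_0)$. This proves (5.3).

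For small $\eta$, (5.3) shows that $\Omega$ misses $[b_i+2\tau_0+1,\,b_i+2\tau_0+1+L_*]$. This interval therefore lies in a long component. By (5.2), no long component fits inside $[b_i,b_i+2\tau_0+1]$. Hence
$$\Omega\subset\bigcup_i\,[b_i,b_i+2\tau_0+1].$$
Lemma 2.2 now gives $v\lesssim e^{-\beta\min_i|\tau-b_i|}+D$.

The function $a\mapsto\int VZ(\cdot-a)$ has a simple zero at $0$. By (5.3) and the intermediate value theorem, we can choose $a_i=b_i+\tau_0+o(1)$ with $\int_{\mathcal C}vZ_i=0$. Use the notation of Section 4 for these points, and put $\rho=v-\sigma$. Then
$$\bar q\lesssim\eta,\qquad\|\rho\|_\infty=o(1)\ \text{ as }\eta\to0,\qquad n\lesssim\|v\|_2^2\lesssim M^2.\tag{5.4}$$
The first bound is (5.2). The second follows from (5.3) near the $a_i$ and from the decay bound elsewhere. The third follows from (5.3).

**Step 3: the remainder.** Since $\sigma=G(\sum V_i^p)$,
$$\rho=G\big(p\sigma^{p-1}\rho+\mathcal N(\rho)+R+h\big).\tag{5.5}$$
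Since $Z$ is odd, $\int\rho Z_i=-\sum_{j\ne i}\int V_jZ_i=O(\bar q)$. Apply Lemma 4.1 to $(\rho,0)$ with $r=2$, and use (4.3), (4.4) and (5.4):
$$\|\rho\|_2\lesssim o(1)\|\rho\|_2+\sqrt n\,\omega(\bar q)+D.$$
Absorb the first term on the right, and insert the result into (5.5). By (2.3),
$$\|\rho\|\lesssim D+\sqrt n\,\omega(\bar q)\lesssim M\omega(\eta).$$
This is the first bound in (1.3). If $n=1$, then $\bar q=0$ and the bound is $CD$. The second bound follows from $\bar q\lesssim\eta$. The third follows from the first and (4.1). ∎

## 6. The lower bound

We construct a chain of bubbles whose interactions grow linearly from both ends toward the middle. The deficit will measure only the differences between consecutive forces. The distance to $\mathcal M$ will measure the interactions themselves.

**Proposition 6.1.** *There is $q_*>0$ such that, for every $n\ge2$ and $0<q\le q_*$, there is a positive $u\in\dot H^s$ with*
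$$\big|\|u\|^2-nE\big|\lesssim n\,\omega(q),\qquad D(u)\lesssim\frac q{\sqrt n},\qquad\operatorname{dist}(u,\mathcal M)\gtrsim\sqrt n\,\omega(q).$$

*Proof.* **Step 1: Lyapunov–Schmidt reduction.** Fix $a_1=0$, and regard $q_1,\dots,q_{n-1}$ as small positive parameters. Consider the equation
$$(\rho,c)=\mathcal L^{-1}\big(G(R+\mathcal N(\rho)),\,0\big).$$
By Lemma 4.1, (4.3) and (4.4), the right side is a contraction on a fixed small ball of $L^\infty\times\ell^\infty$. On that ball it also contracts $L^2\times\ell^2$ distances. Iterating from zero gives a solution with
$$\|\rho\|_\infty+\|c\|_{\ell^\infty}\lesssim\omega(\bar q),\qquad\|\rho\|_2+\|c\|_{\ell^2}\lesssim\sqrt n\,\omega(\bar q).$$
It depends continuously on the parameters in $L^\infty\times\ell^\infty$. By (2.3), we also have $\|\rho\|\lesssim\sqrt n\,\omega(\bar q)$.

Put $v=\sigma+\rho$, $h=\sum c_iZ_i$ and $g=v_+^p+h$. Then $v=Gg$. For small $\bar q$, we have $g\gtrsim1$ on each set $|\tau-a_i|\le1$, and $h=0$ outside these sets. So $g\ge0$ and $v>0$. By (G4) and iteration, $g\in W^1$. For the corresponding function $u$,
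$$\big|\|u\|^2-nE\big|\lesssim n\,\omega(\bar q),\qquad D(u)=\|Gh\|\lesssim\|c\|_{\ell^2}.\tag{6.1}$$

**Step 2: the forces.** For $1\le i<n$ let $P_i=\int_{\{\tau<m_i\}}h\,\partial_\tau v$, and let $P_0=P_n=0$. Lemma 2.3 gives $\int_{\mathcal C}h\,\partial_\tau v=0$. Hence, for $1\le i\le n$,
$$P_i-P_{i-1}=-c_i\int_{\mathcal C}Z_i'v=c_i\Big(\int_{\mathcal C}ZV'+O(\omega(\bar q))\Big).\tag{6.2}$$
In particular, the $P_i$ depend continuously on the parameters. We claim that
$$C_1^{-1}q_i\le P_i\le C_1q_i\qquad(1\le i<n).\tag{6.3}$$

Let $d(\tau)=\min_j|\tau-a_j|$. Outside a fixed neighbourhood of the $a_j$, we have $v\le\delta_0$ and $h=0$. Lemma 2.2 with $\varepsilon=0$ gives $v\lesssim e^{-\beta d}$, and hence $g\lesssim e^{-p\beta d}$. In particular,
$$\int_{\mathbb S}v(m_i,\theta)^{p+1}d\theta\lesssim e^{-(p+1)\beta L_i/2}=o(q_i).$$
By (2.4), it remains to show that $F(m_i)\asymp q_i$.

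The lower bound follows from (G1), since $g\gtrsim1$ near $a_i$ and $a_{i+1}$. For the upper bound, split the integral. By (2.5), the region $\tau'-\tau\le1$ contributes at most $Ce^{-p\beta L_i}\le Cq_i$. Since $p\beta>\gamma$, the rest contributes at most
$$C\int_{\{\tau<m_i\}}e^{\gamma\tau}g\ \int_{\{\tau'>m_i\}}e^{-\gamma\tau'}g\ \lesssim\ e^{\gamma a_i}e^{-\gamma a_{i+1}}=q_i.$$
This proves (6.3).

**Step 3: choice of the gaps.** Let $y_i=\frac qn\min(i,n-i)$. Let $(q_i)$ range over the box $\prod_{i=1}^{n-1}[y_i/C_1,\,C_1y_i]$. By (6.3), $P_i\le y_i$ on the face $q_i=y_i/C_1$, and $P_i\ge y_i$ on the opposite face. The Poincaré–Miranda theorem gives a point of the box at which $P_i=y_i$ for all $i$. Fix this point.

By (6.2), $|c_i|\lesssim q/n$. Since $\bar q\lesssim q$, (6.1) gives the first two assertions of the proposition.

**Step 4: the distance to $\mathcal M$.** Let $\tilde\sigma=\sum_kV(\cdot-\tilde a_k)$ be any finite sum of bubbles. We assume nothing about the number or the separation of its centres. Put
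$$w=v-\tilde\sigma,\qquad\widetilde R=\tilde\sigma^p-\sum_kV(\cdot-\tilde a_k)^p.$$
There are at least $n/3$ integers $i\in[n/4,3n/4]$, and for each of them $q_i\asymp q$. Call such an index *good* if
$$\|w\|_{L^2([a_i-2,\,a_{i+1}+2]\times\mathbb S)}<\varepsilon_1,$$
where $\varepsilon_1$ is a small constant chosen below. Each point lies in at most two of these sets. If at least half of the indices are not good, then $\|w\|\gtrsim\|w\|_2\gtrsim\sqrt n$, and we are done. So assume that the set $\mathcal I$ of good indices has at least $n/6$ elements.

Let $i\in\mathcal I$. We first show that $\tilde\sigma$ has a centre within a bounded distance of $a_i$. Write $\Delta_1f=f(\cdot+1)+f(\cdot-1)-2f$. By (3.1), there are constants $\varepsilon_2\in(0,1)$ and $\ell$ such that
$$\Delta_1V\le-\varepsilon_2\ \text{ for }|\tau|\le\varepsilon_2,\qquad\Delta_1V\ge0\ \text{ for }|\tau|\ge\ell.$$
Suppose no $\tilde a_k$ lies within $\ell+1$ of $a_i$. For small $q_*$ we then have $\Delta_1w\le-\varepsilon_2/2$ on $|\tau-a_i|\le\varepsilon_2$. This contradicts goodness if $\varepsilon_1$ is small enough. The same argument gives a second centre within $\ell+1$ of $a_{i+1}$.

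The function $(\sum x_k)^p-\sum x_k^p$ is nondecreasing in each $x_k\ge0$. For $x\ge y\ge0$ we have $(x+y)^p-x^p-y^p\ge(p-1)x^{p-1}y$. Keeping only the two centres just found, and using (3.1), we obtain
$$\widetilde R\gtrsim q_i\,e^{(2-p)\gamma(\tau-a_i)}\qquad\text{on }[a_i,m_i].\tag{6.4}$$
Also $\tilde\sigma\lesssim1$ on this interval. Indeed, $|\tilde\sigma'|\le\gamma\tilde\sigma$, and goodness bounds the $L^2$ norm of $\tilde\sigma$ on unit subintervals.

Choose smooth cutoffs $0\le\zeta_i\le1$ supported in $[a_i+1,m_i]$ and equal to one on $[a_i+2,m_i-1]$, with derivatives bounded uniformly in $i$. Put
$$\phi=\sum_{i\in\mathcal I}q_i\,e^{(2-p)\gamma(\tau-a_i)}\zeta_i.$$
By (4.2), (6.4) and (G2),
$$\int_{\mathcal C}\widetilde R\phi\gtrsim|\mathcal I|\,\omega(q)^2,\qquad\|\phi\|\lesssim\|\phi\|_{H^{\lceil s\rceil}(\mathbb R)}\lesssim|\mathcal I|^{1/2}\omega(q).$$
On the other hand, $w=G(v^p+h-\tilde\sigma^p+\widetilde R)$ and $h\phi=0$. Both $v$ and $\tilde\sigma$ are bounded on the support of $\phi$. Therefore
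$$\int_{\mathcal C}\widetilde R\phi=\langle w,\phi\rangle-\int_{\mathcal C}(v^p-\tilde\sigma^p)\phi\lesssim\|w\|\,\|\phi\|.$$
It follows that $\|w\|\gtrsim|\mathcal I|^{1/2}\omega(q)\gtrsim\sqrt n\,\omega(q)$. ∎

**Proof of Theorem B(ii).** The upper bound is part (i). For the lower bound, apply Proposition 6.1 with
$$n=\Big\lfloor\frac{4M^2}{5E}\Big\rfloor\ge2,\qquad q=c\min(1,M\delta).$$
If $c$ is a small enough constant, then $\|u\|^2\le\frac54nE\le M^2$ and $D(u)\le\delta$. Moreover $\operatorname{dist}(u,\mathcal M)\gtrsim\sqrt n\,\omega(q)\gtrsim M\omega(M\delta)$. ∎

**Proof of Corollary C.** Take $M^2=(\nu+\frac12)E$. If $D(u)$ is below a threshold depending on $\nu$, then (1.2) and the last bound in (1.3) give $|n-\nu|<1$. So $n=\nu$, and the estimates follow from Theorem B(i). Above the threshold they hold for any choice of the $\lambda_i$, after enlarging $C_\nu$. For optimality, apply Proposition 6.1 with $n=\nu$ and let $q\to0$. The resulting positive functions satisfy (1.2), have $D(u)\to0$, and obey $\operatorname{dist}(u,\mathcal M_\nu)\gtrsim\omega(D(u))$. ∎
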